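# A short proof of the Hyttinen–Paolini theorem on right-angled Coxeter groups and abstract elementary classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyttinen and Paolini showed that suitable classes of graphs give finitary abstract elementary classes of right-angled Coxeter groups, ordered by the parabolic subgroup relation. We give a short proof from the group presentation. It uses no normal form theorem and no earlier result on automorphisms or rigidity. One argument in the Cayley graph proves both of their criteria for strong rigidity, and one retraction proves the coherence axiom. The same argument characterises the strongly rigid right-angled Coxeter groups of arbitrary rank.

## 1. Introduction

### Definitions

Graphs may have any cardinality, and subgraphs are induced. The *star* $\operatorname{st}(v)$ consists of $v$ and its neighbours. A vertex is *central* if its star is the whole graph.

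- A graph $\Gamma$ is *star-connected* if every $\Gamma\setminus\operatorname{st}(v)$ is connected or empty.
- It has the *star property* if $\operatorname{st}(u)\not\subseteq\operatorname{st}(v)$ whenever $u\ne v$.
- A set of vertices is *coneless* if it lies in no star.
- A set $D$ of non-central vertices is *almost central* if $D\setminus\operatorname{st}(u)$ is finite for every vertex $u$.

If there is a finite coneless set $F$, then every almost central set $D$ is finite, because $D=\bigcup_{f\in F}(D\setminus\operatorname{st}(f))$.

The right-angled Coxeter group $W_\Gamma$ is generated by the vertices of $\Gamma$, with relations $s^2=1$ for vertices and $(st)^2=1$ for edges. A *basis* is any Coxeter generating set. A group is *strongly rigid* if all its bases are conjugate. A subgroup is *parabolic* if it is generated by part of some basis. An automorphism of $W_\Gamma$ is *special* if it sends each vertex to a conjugate of itself.

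An *abstract elementary class* (AEC) is a class of structures with a partial order $\preccurlyeq$ refining the substructure relation, both closed under isomorphism, that satisfies the following axioms.

- *Chains:* the union of a continuous $\preccurlyeq$-chain is in the class and is a $\preccurlyeq$-extension of each term.
- *Smoothness:* if all terms are $\preccurlyeq B$, so is the union.
- *Coherence:* if $A,B\preccurlyeq C$ and $A\subseteq B$, then $A\preccurlyeq B$.
- There is a least infinite cardinal $\mathrm{LS}$ such that every $X\subseteq B$ lies in some $A\preccurlyeq B$ of size at most $|X|+\mathrm{LS}$.

*Finite character* says that a substructure $A$ of $B$, both in the class, satisfies $A\preccurlyeq B$ provided each finite subset of $A$ is fixed pointwise by some $\preccurlyeq$-embedding $A\to B$. An AEC is *finitary* if it has finite character, $\mathrm{LS}=\aleph_0$, amalgamation (AP), joint embedding (JEP) and arbitrarily large models (ALM). It is *tame* if the Galois type of a finite tuple over a model is determined by its restrictions to countable $\preccurlyeq$-submodels.

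Classes of graphs are closed under isomorphism and ordered by the subgraph relation. Call such a class $\mathcal G$ *anchored* if each $\Gamma\in\mathcal G$ has a finite subset, an *anchor*, that is coneless in every member of $\mathcal G$ extending $\Gamma$.

### The theorem

The main result of [HP] is a method for building AECs. It consists of criteria for strong rigidity, a transfer from graphs to groups, and the resulting classes. We prove all three parts.

**Main Theorem.**

**(A)** *Let $\Gamma$ be star-connected with no infinite almost central set. Then every special automorphism of $W_\Gamma$ is inner. If $\Gamma$ also has the star property, then $W_\Gamma$ is strongly rigid.*

**(B)** *Let $\mathcal G$ be a class of graphs whose groups are strongly rigid. Let $\mathbf K$ be the class of these groups, with the parabolic subgroup relation $\preccurlyeq$.*

1. *The relation $\preccurlyeq$ is a coherent partial order, and $\mathrm{LS}(\mathbf K)=\mathrm{LS}(\mathcal G)$. Each of the chain axiom, AP, JEP and ALM passes from $\mathcal G$ to $\mathbf K$.*
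2. *If $\mathcal G$ is anchored, then $\mathbf K$ is smooth and has finite character.*
3. *Suppose both classes are AECs with AP, JEP, ALM and $\mathrm{LS}=\aleph_0$, and let $M$ be the monster model of $\mathcal G$. Suppose that every automorphism of $W_M$ fixing a small subgraph $U\in\mathcal G$ of $M$ pointwise preserves $M$. (This is automatic if $\mathcal G$ is anchored.) If $\mathcal G$ is tame, so is $\mathbf K$.*

**(C)** *The classes $\mathbf K_0,\mathbf K_1,\mathbf K_2$ of [HP], recalled in §5, are finitary AECs. The last two are tame and uncountably categorical.*

In a triangle-free graph, a path on four vertices is coneless: any vertex $v$ misses one of its edges, and that edge cannot lie in $\operatorname{st}(v)$. Hence (A) contains [HP, 2.19–2.20], on triangle-free graphs containing such a path. It also contains [HP, 2.21–2.22], where either the graph is finite or a certain finite set $\operatorname{st}(s)\cup\operatorname{st}(s')$ is assumed coneless.

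The three parts of (B) contain [HP, 5.2, 5.4, 5.5]; in 5.4 the path is an anchor. Part (C) is [HP, 5.7, 5.10, 5.12, 5.13, 6.2, 6.3, 6.4(b)]. The definition of $\mathbf K_2$ in [HP] has a misprint, which we correct in §5.

### Earlier proofs

The proof in [HP] rests on five substantial results:

- Tits' decomposition of $\operatorname{Aut}(W)$ [T];
- Castella's rigidity theorem [C];
- Castella's theorem on the star property [C];
- Mühlherr's theorem on special automorphisms in finite rank [M];
- Tits' solution of the word problem.

It then needs two lemmas on reducing words, two lemmas adapted from Servatius, and a separate argument for each rigidity criterion.

Strong rigidity in finite rank was characterised in [BMMN]. The best previous results in infinite rank are due to Paolini and Rabideau. A *finite star base* is a finite set of vertices whose stars have only the central vertices in common. They show that special automorphisms are inner when $\Gamma$ is star-connected and has a finite star base, and that the converse holds for countable $\Gamma$ [PR1, PR2]. The proof in [PR1] uses [HP, 2.17], Mühlherr's generation theorem and a Helly lemma. The main algebraic input of [PR2] is a generation theorem of Genevois and Martin. The passage from there to strong rigidity again uses Tits and Castella.

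### What is new

Our proof uses none of these results. Its only group-theoretic inputs are two textbook facts.

- In a Coxeter system, $st$ has order exactly $m(s,t)$ [B, V.4.3].
- An amalgam $A*_CB$ acts without inversions on a tree whose vertex stabilisers are the conjugates of $A$ and $B$, and whose edge stabilisers are the conjugates of $C$. Elements of finite order fix a vertex [S, I.4].

A single argument, Proposition 3, treats finite and infinite rank together. Its hypothesis is weaker than those above and is also necessary (§6). The resulting characterisation of strong rigidity, asked for at the end of [HP], appears to be new for uncountable graphs.

Several ideas are borrowed. Proving rigidity by choosing a side of each wall is a known strategy in finite rank; see Caprace–Przytycki [CP], who conclude by quoting a theorem of Hée. Our Step 3 is the classical ping-pong argument. Retractions are a standard tool for parabolic subgroups [AM, AF]. Apart from coherence and the uniqueness of bases, §4 follows the outline of [HP].

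## 2. Retractions and centralisers

Let $W$ have a right-angled basis $S$, which we identify with its graph. For $U\subseteq S$ put
$$W_U=\langle U\rangle,\qquad U^\perp=\{v\in S: U\subseteq\operatorname{st}(v)\}.$$
The presentation gives a retraction $\rho_U:W\to W_U$ that kills $S\setminus U$, and shows that $U$ is a basis of $W_U$. We write $\rho_s$ for $\rho_{\{s\}}$.

Retracting onto one or two vertices shows that distinct elements of $S$ are not conjugate, that they commute only if adjacent, and that no proper subset of $S$ generates $W$.

Since $\rho_U(W_V)=W_{U\cap V}$, we have $W_U\cap W_V=W_{U\cap V}$. So each $w\in W$ has a *support* $\operatorname{sp}(w)$, the least set $U$ with $w\in W_U$, and it is finite.

For a finite clique $K$, let $z_K$ be the product of its elements. We write $C(\cdot)$ for centralisers.

**Lemma 1.**

(a) *Every element of finite order is conjugate to some $z_K$. Hence every basis of $W$ is right-angled.*

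(b) *$C(z_K)=W_{K^\perp}$. Hence $C(U)=W_{U^\perp}$ for every $U\subseteq S$.*

*Proof.* For $s\in V\subseteq S$, the presentation expresses $W_V$ as the amalgam of $W_{V\cap\operatorname{st}(s)}$ and $W_{V\setminus\{s\}}$ over their intersection.

(a) Choose a conjugate whose support $V$ has least size. For each $s\in V$ it is conjugate into a factor of this amalgam, so $V\subseteq\operatorname{st}(s)$ by minimality. Thus $V$ is a clique and the conjugate is $z_V$. In particular all finite orders are at most $2$, which gives the second claim.

(b) Take $V=S$ and $s\in K$. Then $z_K$ fixes the vertex of the tree with stabiliser $W_{\operatorname{st}(s)}$. It fixes no edge, since $\rho_s$ kills the edge stabilisers but not $z_K$. Its fixed vertex is therefore unique, so $C(z_K)\subseteq W_{\operatorname{st}(s)}$. Intersecting over $s\in K$ gives $C(z_K)\subseteq W_{K^\perp}$. The reverse inclusion is clear. ∎

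## 3. Proof of (A)

Let $T$ be a basis of $W$. Consider the Cayley graph with edges $\{x,xt\}$ for $x\in W$ and $t\in T$. A *$T$-reflection* is a conjugate $r$ of an element of $T$. Its *wall* is the set of edges of the form $\{x,rx\}$. Each edge $\{x,xt\}$ lies in exactly one wall, that of $xtx^{-1}$.

Let $N(r)$ be the set of endpoints of edges in the wall of $r$. If $r=gtg^{-1}$ with $t\in T$, then
$$N(r)=\{x: x^{-1}rx\in T\}=gC(t)=gW_{\operatorname{st}(t)}.$$

The following facts are standard; we include their proofs.

**Lemma 2.** *Let $q\ne r$ be $T$-reflections.*

(a) *A shortest path from a vertex to an $r$-invariant set does not cross the wall of $r$.*

(b) *Deleting the wall of $r$ leaves two components, the sides of $r$, and $r$ exchanges them.*

(c) *If $qr\neq rq$, then $N(q)$ lies in one side of $r$.*

(d) *If $qr=rq$, then $N(q)$ meets $N(r)$, and $q$ preserves each side of $r$.*

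*Proof.* (a) Otherwise delete the crossing edge and apply $r$ to the rest of the path. This gives a shorter path to the set.

(b) Fix an edge $\{y,ry\}$. By (a), every vertex is joined to $y$ or $ry$ without crossing the wall. Closed paths cross the wall an even number of times, since the loops given by the defining relations do. So $y$ and $ry$ lie in different components. As $r$ preserves its wall, it exchanges them.

(c) Write $N(q)=gW_{\operatorname{st}(t)}$. This set is connected by edges whose reflections lie in $gW_{\operatorname{st}(t)}g^{-1}=C(q)$, and so differ from $r$.

(d) After conjugating, assume $r\in T$. Write $q=gtg^{-1}$ and put $h=\rho_{\operatorname{st}(r)}(g)$. Since $1\neq q\in W_{\operatorname{st}(r)}$, retracting gives $q=hth^{-1}$. Hence $h\in N(q)\cap N(r)$. Now $q$ preserves the wall of $r$, and the edge $\{h,qh\}$ is not in that wall. So $q$ preserves each side. ∎

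**Proposition 3.** *Let $S$ be a basis consisting of $T$-reflections. If $S$ is star-connected and has no infinite almost central set, then $S$ is conjugate to $T$.*

*Proof.* Stars now refer to $S$, while walls are in the Cayley graph of $T$.

**Step 1: choose a side $H_s$ of each $s\in S$.** If $s$ is central, take the side containing $1$. Otherwise consider the sets $N(u)$ for $u\in S\setminus\operatorname{st}(s)$. Each lies in one side of $s$ by Lemma 2(c), and those of adjacent vertices meet by Lemma 2(d). Since $S\setminus\operatorname{st}(s)$ is connected, they all lie in the same side. Call it $H_s$. Then
$$u\notin\operatorname{st}(s)\quad\Longrightarrow\quad N(u)\subseteq H_s\ \text{ and }\ W\setminus H_u\subseteq H_s. \tag{1}$$
For the second inclusion, note that $W\setminus H_u$ is connected, misses $N(s)\subseteq H_u$, and meets $N(u)\subseteq H_s$.

**Step 2: the chosen sides have a common point.** Put $D(x)=\{s\in S:x\notin H_s\}$. Given $u\in S$, fix a path from $1$ to $N(u)$. By (1), it crosses the wall of every $s\in D(1)\setminus\operatorname{st}(u)$, so there are finitely many such $s$. Thus $D(1)$ is almost central, hence finite.

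Choose $x$ with $|D(x)|$ least, and suppose $s\in D(x)$. Take a shortest path from $x$ to $H_s$. It ends at some $y\in H_s\cap N(s)$. Let $u\in S\setminus D(x)$.

- If $u\notin\operatorname{st}(s)$, then $y\in N(s)\subseteq H_u$.
- If $u\in\operatorname{st}(s)$, then $H_s$ is $u$-invariant by Lemma 2(d). By Lemma 2(a) the path does not cross the wall of $u$, so again $y\in H_u$.

Hence $D(y)\subseteq D(x)\setminus\{s\}$, a contradiction. So $x$ lies in every $H_s$.

**Step 3: ping-pong.** We claim that if $s_1\cdots s_n$, with $n\geq1$, is a shortest $S$-word for $w$, then $wx\notin H_{s_1}$.

Use induction on $n$. Let $j$ be least with $s_j\notin\operatorname{st}(s_1)$, or $j=n+1$ if there is none. Then $s_j\cdots s_nx\in H_{s_1}$, by induction and (1) if $j\le n$, and by Step 2 otherwise. The letters $s_2,\dots,s_{j-1}$ commute with $s_1$, and differ from it because the word is shortest. So they preserve $H_{s_1}$, and $s_2\cdots s_nx\in H_{s_1}$. Applying $s_1$ proves the claim.

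Now take $w=xtx^{-1}$ with $t\in T$. By the claim, the edge $\{x,xt\}$ joins the two sides of $s_1$. Hence $xtx^{-1}=s_1\in S$. So $xTx^{-1}$ is a generating subset of $S$, and therefore equals $S$. ∎

**Proof of (A).** Let $S$ be the vertex set of $\Gamma$. If $\alpha$ is special, Proposition 3 with $T=\alpha(S)$ gives $\alpha(S)=gSg^{-1}$ for some $g$. For $s\in S$, the elements $\alpha(s)$ and $gsg^{-1}$ are conjugate members of one basis, so they are equal. Thus $\alpha$ is inner.

Now assume the star property, and let $T$ be any basis. For $s\in S$, Lemma 1(b) gives
$$C(C(s))=W_{\operatorname{st}(s)^\perp}=\{1,s\}.$$
Apply Lemma 1 to $T$. It shows that $s$ is conjugate to $z_K$ for a nonempty clique $K\subseteq T$, and that $C(C(z_K))\supseteq K\cup\{1\}$. Hence $|K|=1$, so $s$ is a $T$-reflection. By Proposition 3, $S$ is conjugate to $T$. ∎

## 4. Proof of (B)

By strong rigidity, every basis $S$ of a group $B\in\mathbf K$ has its graph in $\mathcal G$. The parabolic subgroups of $B$ are the groups $gW_Ug^{-1}$ with $U\subseteq S$. We use two further observations.

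**Extension.** *If $A\preccurlyeq B$ in $\mathbf K$, every basis of $A$ extends to a basis of $B$.* Indeed, one basis does, and the others are its conjugates.

**Uniqueness.** *If two bases $S,S'$ of $B\in\mathbf K$ both contain a set $F$ that is coneless in $S$, then $S=S'$.* Write $S'=gSg^{-1}$. For $f\in F$, the elements $f$ and $gfg^{-1}$ of $S'$ are conjugate, hence equal. So $g\in C(F)=W_{F^\perp}=\{1\}$.

**Proof of (B1).** Extension gives transitivity, so $\preccurlyeq$ is a partial order.

For coherence, let $A,B\preccurlyeq C$ with $A\subseteq B$. Choose a basis of $C$ in which $B=W_V$, and write $A=gW_Ug^{-1}$. Then
$$A=\rho_V(A)=\rho_V(g)\,W_{U\cap V}\,\rho_V(g)^{-1},$$
which is parabolic in $B$.

Given a continuous chain $(A_i)$, choose increasing bases $S_i$, using Extension at successors and unions at limits. An increasing union of bases is a basis of the union, because any relation already holds in some term. So the chain axiom transfers.

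An embedding of graphs induces a $\preccurlyeq$-embedding of groups, so JEP transfers. For AP, extend one basis of the common subgroup to bases of the two larger groups, and amalgamate these graphs.

A set $X\subseteq W_S$ lies in $W_U$ as soon as $U$ contains the supports of its elements. Conversely, if $X\subseteq S$ lies in $gW_Ug^{-1}$, then $X\subseteq U$: apply $\rho_x$ for $x\in X$. Since $|W_U|+\aleph_0=|U|+\aleph_0$, the two LS numbers agree and ALM transfers.

**Proof of (B2).** Suppose every term of the chain above is $\preccurlyeq B$. Extend each $S_i$ to a basis of $B$. These bases all contain a fixed anchor of $S_0$, so they coincide by Uniqueness. Thus $\bigcup S_i$ lies in one basis of $B$, which proves smoothness.

For finite character, let $S$ be a basis of $A$ with anchor $F$. For each finite $X$ with $F\subseteq X\subseteq S$, take a $\preccurlyeq$-embedding $f_X:A\to B$ fixing $X$. Extend $f_X(S)$ to a basis $T_X$ of $B$. Since $F$ is also an anchor of $f_X(S)$, it is coneless in $T_X$. By Uniqueness the $T_X$ all coincide. This basis contains $S$, so $A\preccurlyeq B$.

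**Proof of (B3).** The group $W_M$ is a monster model for $\mathbf K$. It is universal because $M$ is. An isomorphism between small $\preccurlyeq$-submodels is, up to inner automorphisms, induced by an isomorphism between subgraphs of $M$, and so it extends. If $\mathcal G$ is anchored, the hypothesis on automorphisms $\alpha$ follows from Uniqueness applied to $M$ and $\alpha(M)$.

Suppose finite tuples $a,b$ have the same type over every countable $\preccurlyeq$-submodel of $B$. After conjugating, $B=W_V$ with $V\subseteq M$. For each countable subgraph $U\in\mathcal G$ of $V$, choose an automorphism of $W_M$ that fixes $U$ and sends $a$ to $b$. It preserves $M$, so it restricts to a bijection $\operatorname{sp}(a)\to\operatorname{sp}(b)$.

There are finitely many such bijections, and the $U$ form a directed family. So one bijection $\pi$ occurs for a cofinal set of $U$. By tameness of $\mathcal G$, some automorphism of $M$ fixes $V$ and extends $\pi$. The induced automorphism of $W_M$ fixes $B$ and sends $a$ to $b$. ∎

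## 5. Proof of (C)

Only graph theory remains. Each $\mathbf K_i$ is the class of groups of a class of graphs $\mathcal G_i$. By (A) and (B), $\mathbf K_i$ is a finitary AEC once we know that:

- the graphs in $\mathcal G_i$ are star-connected and have the star property;
- $\mathcal G_i$ is anchored and closed under unions of chains, and has AP, JEP, ALM and $\mathrm{LS}=\aleph_0$.

### The class $\mathcal G_0$

This class consists of the triangle-free, star-connected graphs that have the star property and contain a $4$-cycle. The $4$-cycle is an anchor.

Each instance of the two star conditions has a finite witness, a vertex or a path, which persists in larger graphs. So $\mathcal G_0$ is closed under unions of chains. Closing a set containing a $4$-cycle under witnesses gives $\mathrm{LS}=\aleph_0$.

Any triangle-free graph $\Gamma$ containing a $4$-cycle embeds in a member of $\mathcal G_0$ of size $|\Gamma|+\aleph_0$. To see this, repeat the following $\omega$ times: for each independent set $I$ of size $1$ or $2$, add a new vertex adjacent exactly to $I$. No triangle appears. Singletons give the star property, and pairs give star-connectedness.

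Apply this to free amalgams, to disjoint unions, and to a $4$-cycle together with many isolated vertices. We obtain AP, JEP and ALM. Thus $\mathbf K_0$ is a finitary AEC.

### The class $\mathcal G_1$

This class consists of the graphs $\Gamma(I)$, $|I|\ge4$, obtained by subdividing each edge of the complete graph on $I$ once.

These graphs are triangle-free with all degrees at least $2$, so they have the star property. A path on four vertices is an anchor. After deleting a star, the remaining points of $I$ are still joined through their midpoints, and every remaining midpoint is adjacent to one of them. So the graphs are star-connected.

The points of $I$ are the vertices of degree at least $3$. Hence the subgraphs of $\Gamma(I)$ that lie in $\mathcal G_1$ are exactly the $\Gamma(J)$ with $J\subseteq I$ and $|J|\geq 4$. The remaining properties are checked below, together with those of $\mathcal G_2$.

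### The class $\mathcal G_2$

Let $P$ be the prism with triangles $st_0t_2$ and $s't_1t_3$, and further edges $ss'$, $t_0t_1$, $t_2t_3$. A graph $\Gamma(I)\in\mathcal G_2$ consists of $P$, the natural numbers, and a family of copies $Z=\{k_Z:k\in\mathbb Z\}$ of $\mathbb Z$ indexed by $I$. Its other edges are as follows.

- The vertices $t_0,t_2$ are adjacent to the even numbers, and $t_1,t_3$ to the odd numbers. Also $t_1$ is adjacent to $2$.
- Within $\mathbb N$, and within each $Z$, two vertices are adjacent when they differ by at least $2$.
- The vertex $k_Z$ is adjacent to the numbers $n\le|k|$, and to $t_3$ if $|k|\le1$.

Clauses (5) and (6) of [HP, §6] print the complementary relation within $\mathbb N$ and $Z$. Read literally, they make $0_Z$ isolated in $\Gamma\setminus\operatorname{st}(1)$. The verification of star-connectedness in [HP] uses the relation given here.

**The star conditions.** We must check that $R=\Gamma\setminus\operatorname{st}(v)$ is connected, and that every neighbour of $v$ has a neighbour in $R$.

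*Case $v\in P$.* Here $R$ consists of an edge of $P$, an infinite (hence connected) set of numbers attached to that edge, and vertices $k_Z$. Either $0\in R$, and it is adjacent to every $k_Z$, or $R$ contains $1$ and all of each connected set $Z$. So $R$ is connected. A neighbour of $v$ is adjacent to an end of that edge, to all large numbers, or (when $v=t_3$) to $0$.

*Case $v=n$.* Here $R$ consists of $s,s'$, the $t_i$ not adjacent to $n$, the numbers $n\pm1$, and the $k_Z$ with $|k|<n$. Its part in $P\cup\mathbb N$ is connected. The $k_Z$ are adjacent to $0$ if $n=1$, and to $t_3$ if $n=2$. If $n\ge3$, those in each $Z$ form a connected set attached to $n-1$.

Each $t_i$ is adjacent to $s$ or $s'$. Every other neighbour of $n$ is adjacent to $n-1$ or $n+1$, except for $2$ and $0_Z$ when $n=0$. These are adjacent to $t_1$ and $t_3$ respectively.

*Case $v=k_Z$.* Here $R$ consists of the numbers greater than $|k|$ and the following connected sets attached to them: $P$ or $P\setminus\{t_3\}$, the other copies of $\mathbb Z$, and the edge $\{(k-1)_Z,(k+1)_Z\}$. A neighbour of $v$ is adjacent to $s'$, to all large numbers, or to an end of that edge.

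**Embeddings.** Let $f$ be an embedding between members of $\mathcal G_2$. Suppose $f(\mathbb N)$ meets some $Z$. Then all but finitely much of it lies in $Z$, since $k_Z$ has finitely many neighbours outside $Z$. But every vertex has a finite or cofinite set of neighbours in $Z$, whereas $f(t_0)$ splits $f(\mathbb N)$ into two infinite parts. So $f(\mathbb N)\subseteq P\cup\mathbb N$.

Only the $t_i$ split $\mathbb N$ into two infinite parts, so $f$ permutes them. The other vertices adjacent to at least two $t_i$ are $s,s'$ and the numbers, so $f$ maps this set into itself. As $s,s'$ have finite degree, $f(\mathbb N)\subseteq\mathbb N$.

Non-adjacency makes $\mathbb N$ a ray, so $f$ shifts it. The only number adjacent to three $t_i$ is $2$, so $f$ fixes $\mathbb N$ pointwise. It therefore fixes $t_1,t_3$, then $t_0,t_2$, then $s,s'$. Finally, $f$ maps each connected set $Z$ into a single copy of $\mathbb Z$ and preserves $|k|$, so it maps $Z$ onto that copy.

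Thus the subgraphs of $\Gamma(I)$ that lie in $\mathcal G_2$ are exactly the $\Gamma(J)$ with $J\subseteq I$. The prism is an anchor: the only stars containing both $s$ and $s'$ are their own, and neither contains $P$.

### Conclusion for $\mathcal G_1$ and $\mathcal G_2$

In both classes, submodels correspond to subsets of the index set, and bijections of index sets induce isomorphisms. So closure under chains, AP, JEP, ALM, $\mathrm{LS}=\aleph_0$ and uncountable categoricity follow as for pure sets.

For tameness over $\Gamma(I)$, let $a,b$ be finite tuples in the monster model. Choose a countable submodel $\Gamma(J)$ of $\Gamma(I)$ such that $J$ contains every index in $I$ involved in $a$ or $b$. Suppose an automorphism fixes $\Gamma(J)$ and sends $a$ to $b$. It sends the finitely many indices of $a$ outside $I$ to indices outside $I$. Keep its action on these indices (for $\mathcal G_2$, on these copies of $\mathbb Z$), use the identity on $\Gamma(I)$, and match the remaining indices arbitrarily. This gives an automorphism that fixes $\Gamma(I)$ and sends $a$ to $b$.

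So $\mathcal G_1$ and $\mathcal G_2$ are tame, and (B3) applies. Categoricity passes to the groups because $|W_\Gamma|=|\Gamma|$ for infinite $\Gamma$. This completes the proof of the Main Theorem. ∎

## 6. Two complements

Neither result in this section is needed above. The first shows that (A) is sharp.

**Theorem 4.** *Let $\Gamma$ be any graph. All special automorphisms of $W_\Gamma$ are inner if and only if $\Gamma$ is star-connected and has no infinite almost central set. The group is strongly rigid if and only if, in addition, $\Gamma$ has the star property.*

*Proof.* Sufficiency is (A). As in the proof of (A), strong rigidity makes every special automorphism inner. It also forces the star property. Indeed, if $\operatorname{st}(u)\subseteq\operatorname{st}(v)$ with $u\ne v$, then replacing $u$ by $uv$ gives a basis, and $uv$ is not conjugate to a vertex.

Suppose $y,z$ lie in different components of $\Gamma\setminus\operatorname{st}(v)$. Conjugate the component of $y$ by $v$ and fix all other vertices. This defines a special automorphism. If it were conjugation by $g$, then $g\in C(z)$ and $vg\in C(y)$. This is impossible, since $\rho_v$ kills both centralisers.

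Suppose there is an infinite almost central set. Choose an infinite clique $K$ inside it greedily, and put
$$\alpha(s)=z_{K\setminus\operatorname{st}(s)}\;s\;z_{K\setminus\operatorname{st}(s)}.$$
On any finite set of vertices, $\alpha$ agrees with conjugation by $z_L$ for all large finite $L\subseteq K$. So it respects the relations. It fixes $K$, so $\alpha^2=1$ and $\alpha$ is a special automorphism.

If $\alpha$ were conjugation by $g$, choose $v\in K\setminus\operatorname{sp}(g)$ and $s\notin\operatorname{st}(v)$. Then $g^{-1}z_{K\setminus\operatorname{st}(s)}$ lies in $C(s)\subseteq\ker\rho_v$. But $\rho_v$ sends it to $v$. ∎

For example, an $\aleph_1$-saturated random graph satisfies all three conditions: every countable set has a common non-neighbour, so no infinite set is almost central. Its group is strongly rigid, although the graph has no finite star base.

**Proposition 5** ([HP, 5.1]). *Smoothness fails in the class of all right-angled Coxeter groups.*

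*Proof.* By §5, some $\Gamma\in\mathcal G_0$ contains distinct vertices $a_i,x_j$, for $i,j<\omega$, with $a_i$ adjacent to $x_j$ exactly when $j\le i$. Put $g_n=a_0\cdots a_{n-1}$ and $c_j=g_jx_jg_j^{-1}$. Then $c_j=g_nx_jg_n^{-1}$ for all $n\ge j$. So the groups $\langle c_0,\dots,c_n\rangle$ form a $\preccurlyeq$-chain of parabolic subgroups of $W_\Gamma$.

Suppose their union is parabolic. By (A), it has the form $gW_Ug^{-1}$. No $a_i$ lies in $U$, since $\rho_{a_i}$ kills every $c_j$. Choose $a_i\notin\operatorname{sp}(g)$. Then $a_i\notin\operatorname{sp}(c_{i+1})$. But retracting $c_{i+1}$ onto $\{a_i,x_{i+1}\}$ gives $a_ix_{i+1}a_i\notin\langle x_{i+1}\rangle$, a contradiction. ∎
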